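# On the splitting of Poisson cohomology around symplectic leaves in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poisson cohomology of a neighborhood of an arbitrary embedded symplectic leaf is described in all degrees, together with its product. We prove a smooth Levi decomposition along the whole leaf and use it to split the Poisson complex, up to quasi-isomorphism, into a basic part and an exterior algebra on finitely many generators with explicit differentials. For isotropy algebras of compact semisimple type, this expresses the cohomology through forms on the leaf, Chern–Weil classes and the obstruction to linearization. It also gives a necessary and sufficient condition for the vanishing of the first cohomology.

*2020 MSC:* 53D17; 53C05; 17B56.

## 1. Introduction

The subject of this paper is the cohomology of a Poisson manifold near a possibly singular symplectic leaf.

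Let $(M,\Psi)$ be a smooth Poisson manifold. Its Poisson cohomology $H^*_\Psi(M)$ is the cohomology algebra of the multivector fields under the differential $[\Psi,\cdot\,]$. Fix an embedded symplectic leaf $S$, with isotropy algebra $\mathfrak g$. On a small tubular neighborhood $N\to S$, the tensor $\Psi$ is encoded by a connection $\gamma$, a coupling form $\sigma$ and a vertical Poisson tensor $P$ [Vo1]. Velasco-Barreras and Vorobiev [VV] proved that
$$H^1_\Psi(N)\cong H^1_{\bar\partial}\oplus\frac{\ker\{\rho:\mathcal A\to H^2_{\bar\partial}\}}{\operatorname{Ham}(N,P)}.\tag{1.1}$$
Here $\bar\partial$ is the covariant differential on forms on $S$ with values in Casimir functions of $P$, and $\mathcal A$ is a Lie algebra of vertical Poisson vector fields. They deduced that $H^1_\Psi(N)=0$ for a suitable $N$ when $\mathfrak g$ is compact semisimple, $S$ is compact and simply connected, and the normal Lie–Poisson bundle is trivial.

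Formula (1.1) is the degree one part of a spectral sequence. Pedroza, Velasco-Barreras and Vorobiev [PVV] expressed its limit terms through cocycles and coboundaries, and described degrees two and three in detail. Mărcuţ and Schüßler [MS] identified its second page with sheaf cohomology in the locally trivial case, and generalized the low-degree results to Dirac structures. The second page depends only on $\gamma$ and $P$, and it does not determine the cohomology (see Example 5.3).

Our aim is a formula valid in every degree. Let $\mathfrak k\subset\mathfrak g$ be a maximal compact semisimple subalgebra and $K$ its simply connected group. Let $p_1,\dots,p_r$ be homogeneous generators of the invariant polynomials on $\mathfrak k$, of degrees $m_i\ge2$, whose span is stable under the finite group $\operatorname{Out}(\mathfrak k)$. We shall see that the isotropy bundle has a subbundle $\mathfrak k_S$ with fiber $\mathfrak k$. Let $\Delta$ be the image of its monodromy $\pi_1(S)\to\operatorname{Out}(\mathfrak k)$. A hat will denote pull-back to the corresponding finite covering $\hat S\to S$.

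**Claim 1.1.** *Every embedded symplectic leaf $S$ has arbitrarily small tubular neighborhoods $N$ with a fiberwise Poisson submersion $J:(N,P)\to\mathfrak k_S^*$ that generates an action of $K$ on each fiber. The forms on $S$ with values in $K$-invariant multivector fields tangent to the fibers of $J$ constitute a differential graded algebra $(\mathcal B,\partial)$, and there is an isomorphism of graded algebras*
$$H^*_\Psi(N)\cong H^*\big(\hat{\mathcal B}\otimes\wedge(x_1,\dots,x_r)\big)^{\Delta},\qquad \deg x_i=2m_i-1,\quad \partial x_i=p_i(R)-p_i(F).\tag{1.2}$$
*Here $F$ is the curvature of a connection in $\mathfrak k_S$, and $R$ is given by (4.3).*

Neither compactness of $S$ nor linearizability or integrability of $\Psi$ is assumed. In degree one, (1.2) sharpens (1.1) by reducing its second summand to invariant vector fields tangent to the fibers of $J$. The gain depends on $\mathfrak k$. If $\mathfrak k=0$, which happens exactly when the Levi factor of $\mathfrak g$ is zero or a sum of copies of $\mathfrak{sl}(2,\mathbb R)$, then (1.2) is only the known bigraded model. At the other extreme, no transversal cohomology remains to be computed.

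**Claim 1.2.** *Suppose that $\mathfrak g$ is compact semisimple and $S$ is compact. Let $N$ be a small ball bundle with fiber $\mathbb D\subset\mathfrak g^*$, and put $\mathcal I=C^\infty(\mathbb D)^K$. Then $\hat{\mathcal B}$ is the de Rham complex $\Omega^*(\hat S;\mathcal I)$, and*
$$\partial x_i=p_i(d_\mu c)-p_i(F),\qquad\mu\in\mathbb D,$$
*where the closed form $c\in\Omega^2(\hat S;\mathcal I)$ is the Casimir part of the coupling form and $d_\mu c$ is its derivative in $\mu$. If $S$ admits a Kähler metric, then $H^*_\Psi(N)$ is computed by a finite Koszul complex over $H^*(\hat S)\otimes\mathcal I$.*

**Claim 1.3.** *Let $S$ be any embedded leaf with compact semisimple isotropy. Every germ along $S$ of a Poisson vector field is Hamiltonian if and only if $H^1(\hat S;\mathbb R)=0$.*

The proofs build on several earlier ideas. At a single point, $J$ is provided by the theorem of Monnier and Zung [MZ], which extends that of Conn [Co]. For $\mathfrak k=\mathfrak g$, the normal form along $S$ is due to Vorobjev [Vo2] and Brahic [Br], and the class of $c-c|_{\mu=0}$ is Vorobjev's obstruction to linearization. A formal Levi theorem along leaves of singular foliations appears in [LR]. Our gluing lemma is a parametric relative of the rigidity theorem of Miranda, Monnier and Zung [MMZ]; we prove it with the equivariant Darboux theorem instead of the Nash–Moser method. The passage to (1.2) adapts the classical Chevalley–Koszul model [GHV]. Its closest Poisson precedents are the computation for $\mathfrak g^*$ by Ginzburg and Weinstein [GW] and Ginzburg's spectral sequence of a global moment map [Gi]. In our setting a global action need not exist, which accounts for the term $p_i(F)$.

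Section 2 fixes the bigraded complex. Section 3 proves the Levi decomposition along a leaf, and Section 4 proves Claim 1.1. Sections 5 and 6 treat Claims 1.2 and 1.3.

## 2. Coupling Neighborhoods

In this section, we collect the facts about coupling structures that will be needed.

**The bigraded complex.** Identify $N$ with a neighborhood of the zero section in the normal bundle $\pi:E\to S$, and let $\mathbb V=\ker d\pi$. Put $X_f=P^\sharp df$ and $\{f,f'\}=X_ff'$. For local coordinates $\xi^i$ on $S$, write $h_i$ for the horizontal lift of $\partial/\partial\xi^i$. Repeated indices are summed.

By [Vo1], for $N$ small the data $(\gamma,\sigma,P)$ satisfy the structure equations
$$[P,P]=0,\qquad L_{h_i}P=0,\qquad [h_i,h_j]=-X_{\sigma_{ij}},\qquad d\xi^i\wedge h_i\sigma=0,\tag{2.1}$$
where $\sigma=\frac12\sigma_{ij}\,d\xi^i\wedge d\xi^j$ and $\sigma_{ij}\in C^\infty(N)$. Moreover, $P$ vanishes on $S$ and the $h_i$ are tangent to $S$. The linear part of $P$ makes $\mathfrak g_S:=E^*$ a locally trivial bundle of Lie algebras.

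Consider the graded commutative algebra
$$\mathfrak M=\bigoplus_{p,q}\mathfrak M^{p,q},\qquad \mathfrak M^{p,q}=\Omega^p(S)\otimes_{C^\infty(S)}\Gamma(\wedge^q\mathbb V).$$
The Poisson complex of $N$ is isomorphic, as a differential graded algebra, to $(\mathfrak M,\partial)$; see [CF] and [VV, Section 3]. The derivation $\partial$ equals $d$ on $\Omega^*(S)$. On $f\in C^\infty(N)$ and $Y\in\Gamma(\mathbb V)$ it is given by
$$\partial f=(h_if)\,d\xi^i-X_f,\qquad \partial Y=L_Y\sigma+d\xi^i\wedge[h_i,Y]-L_YP.\tag{2.2}$$

**Gauge transformations.** For $Q=Q_i\,d\xi^i\in\mathfrak M^{1,0}$, put
$$h_i'=h_i-X_{Q_i},\qquad \sigma'=\sigma+\big(h_iQ_j-\tfrac12\{Q_i,Q_j\}\big)\,d\xi^i\wedge d\xi^j.\tag{2.3}$$
These are Vorobjev's gauge transformations, and they preserve (2.1) [Vo2]. Let $\partial'$ be the differential of the new data.

**Lemma 2.1.** *Let $g$ be the automorphism of the algebra $\mathfrak M$ that is the identity on $\mathfrak M^{*,0}$ and sends $Y\in\Gamma(\mathbb V)$ to $Y+L_YQ$. Then $g\partial'=\partial g$.*

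*Proof.* It suffices to check this on generators. On $\Omega^*(S)$ it is clear, and on functions it follows from $X_fQ_i=-X_{Q_i}f$. For a vertical field $Y$ we have
$$\partial gY=L_Y\sigma+(h_iYQ_j)\,d\xi^i\wedge d\xi^j+d\xi^i\wedge\big([h_i,Y]+X_{YQ_i}\big)-L_YP,$$
$$\begin{aligned}g\partial'Y={}&L_Y\sigma'+\big([h_i',Y]Q_j-\tfrac12(L_YP)(dQ_i,dQ_j)\big)\,d\xi^i\wedge d\xi^j\\&+d\xi^i\wedge\big([h_i',Y]-(L_YP)^\sharp dQ_i\big)-L_YP.\end{aligned}$$
These agree by (2.3) and the identity $[Y,X_f]=(L_YP)^\sharp df+X_{Yf}$. ∎

## 3. Levi Decomposition along a Symplectic Leaf

Our goal here is to construct the map $J$ and to adapt the coupling data to it.

**The bundle $\mathfrak k_S$.** The algebraic group $\operatorname{Aut}(\mathfrak g)$ has finitely many components. Choose a maximal compact subgroup $G_c$ containing the compact group generated by $\exp(\operatorname{ad}\mathfrak k)$. Since $\operatorname{Aut}(\mathfrak g)/G_c$ is contractible, the structure group of $\mathfrak g_S$ reduces to $G_c$.

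The subalgebra $\mathfrak c=\{a\in\mathfrak g\mid\operatorname{ad}a\in\operatorname{Lie}G_c\}$ is $G_c$-stable and has an invariant inner product. Hence $[\mathfrak c,\mathfrak c]$ is compact semisimple. It contains $\mathfrak k$, so it equals $\mathfrak k$ by maximality. Thus $\mathfrak k$ is $G_c$-stable and defines a subbundle $\mathfrak k_S\subset\mathfrak g_S$.

Fix a $G_c$-connection $\nabla$ on $\mathfrak g_S$. All derivations of $\mathfrak k$ are inner, so the curvature of $\nabla$ on $\mathfrak k_S$ is $\operatorname{ad}F$ for a unique $F\in\Omega^2(S;\mathfrak k_S)$.

**Levi maps.** For a fiber-preserving map $J$ into $\mathfrak k_S^*$ and $a\in\Gamma(\mathfrak k_S)$, write $J_a=\langle J,a\rangle$ and $X_a=X_{J_a}$. A *Levi map* over an open set $W\subset S$ is a germ along $W$ of such a map $J$ which vanishes on $W$, has the restriction $\mathfrak g_S^*\to\mathfrak k_S^*$ as its fiber derivative along $W$, and satisfies
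$$\{J_a,J_{a'}\}=J_{[a,a']}.$$

We use the following consequence of [MZ, Theorem 1.1]. *If a smooth Poisson structure vanishes at a point, and $\mathfrak k$ is any compact semisimple subalgebra of its isotropy algebra there, then there is a germ of a Poisson map to $\mathfrak k^*$ which vanishes at the point and whose differential is the restriction map.*

**Lemma 3.1.** *Each point of $S$ has a neighborhood $U$ over which the germ of $(E,P)$ is isomorphic to a product $U\times(Z,P_0)$, in such a way that $\mathfrak k_S$ becomes constant. In particular, there is a Levi map $J^0$ over $U$ which is independent of $b\in U$ in this trivialization.*

*Proof.* The linear part $\nabla^\gamma$ of $\gamma$ is a connection on $\mathfrak g_S$ by derivations. Therefore $\nabla^\gamma_i-\nabla_i$ restricts to a 1-cocycle $\mathfrak k_S\to\mathfrak g_S$. By Whitehead's lemma, this cocycle is $\operatorname{ad}q_i$ for a smooth local section $q_i$ of $\mathfrak g_S$.

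Regard $q_i$ as a fiberwise linear function. The lifts $h_i-X_{q_i}$ preserve $P$, are tangent to $S$, and have linear parts preserving $\mathfrak k_S$. Their parallel transport along the rays of a coordinate ball gives the trivialization. Now apply [MZ] to $(Z,P_0)$. ∎

To glue these maps we need a uniqueness statement with parameters. Recall that an action of $\mathfrak k$ by vector fields vanishing at a point integrates near that point to an action of $K$, smoothly in parameters. This is Reeb stability for the compact simply connected leaf $K\times\{\mathrm{point}\}$ of the foliation defined by the action. Below, a smooth family of germs is a germ of a smooth map along the parameter space.

**Lemma 3.2.** *Let $(Z,P_0)$ be a Poisson manifold and $o$ a zero of $P_0$. Let $J^0:Z\to\mathfrak k^*$ be a germ at $o$ of a Poisson map with $J^0(o)=0$. Let $J^b$, $b\in W$, be a smooth family of such germs with $d_oJ^b=d_oJ^0$. Then there is a smooth family of germs of Poisson diffeomorphisms $\phi_{b,\lambda}$, $\lambda\in[0,1]$, fixing $o$ and tangent to the identity there, such that*
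$$\phi_{b,0}=\operatorname{id},\qquad J^0\circ\phi_{b,1}=J^b.$$

*Proof.* Take a local symplectic groupoid of $Z$ [CDW]. We only use that it is a symplectic manifold $\Sigma$ containing $Z$ as a Lagrangian submanifold, with two retractions $s,t:\Sigma\to Z$. The map $s$ is Poisson, $t$ is anti-Poisson, and their fibers are symplectically orthogonal.

The space $\ker d_os$ is spanned by the Hamiltonian vectors of the functions $t^*f$. These are annihilated by $d_ot$, because $P_0(o)=0$. Hence $d_os=d_ot$, and the common kernel $\ell$ is Lagrangian.

Any Lagrangian germ $L$ through $o$ transverse to $\ell$ defines a germ $\phi_L=t\circ(s|_L)^{-1}$, tangent to the identity. This germ is Poisson. Indeed, the functions $s^*(f\circ\phi_L)-t^*f$ vanish on $L$, so their brackets do too, and this says that $\{f\circ\phi_L,f'\circ\phi_L\}=\{f,f'\}\circ\phi_L$.

For $a\in\mathfrak k$, set
$$H^b_a=s^*J^b_a-t^*J^0_a.$$
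Then $\{H^b_a,H^b_{a'}\}=H^b_{[a,a']}$, and each $H_a^b$ vanishes at $o$ together with its differential. So we obtain a family of Hamiltonian $K$-actions near $o$ that fix $o$. Their generators are $s$-projectable, so the linearized actions preserve $\ell$.

The Lagrangian complements of $\ell$ form an affine space. Averaging $T_oZ$ in this space gives an invariant Lagrangian complement $\ell_b$, smooth in $b$. The equivariant Darboux theorem gives equivariant symplectic charts $\kappa_b:T_o\Sigma\to\Sigma$ tangent to the identity. They can be taken smooth in $b$: apply Bochner averaging to one fixed chart, and then Moser's argument with the radial homotopy.

Thus $L_b=\kappa_b(\ell_b)$ is an invariant Lagrangian germ transverse to $\ell$. The Hamiltonian field of $H^b_a$ is tangent to $L_b$, so $H^b_a$ is constant on $L_b$, hence zero. This means that $J^0\circ\phi_{L_b}=J^b$.

Finally, fix Darboux coordinates $(z,\zeta)$ centered at $o$ with $Z=\{\zeta=0\}$ and $\ell=\ker d_oz$. Then $L_b$ is the graph of a closed 1-form $\beta_b$ vanishing at $o$. The graphs of $\lambda\beta_b$ are Lagrangian and transverse to $\ell$, and they define the required $\phi_{b,\lambda}$. ∎

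**Proposition 3.3.** *There is a Levi map over the whole of $S$.*

*Proof.* Choose a countable locally finite cover by sets $U_n$ as in Lemma 3.1, and closed subsets $C_n\subset U_n$ of $S$ whose interiors cover $S$. Suppose that a Levi map $J$ is given over an open set $O$ containing $C=C_1\cup\dots\cup C_{n-1}$.

In the trivialization over $U_n$, apply Lemma 3.2 to $J^0$ and the family $J|_{E_b}$, $b\in O\cap U_n$. Take $\chi:S\to[0,1]$ supported in $O$ and equal to $1$ near $C$. Define a map over $U_n$ by $J^0\circ\phi_{b,\chi(b)}$ for $b\in O\cap U_n$, and by $J^0$ outside the support of $\chi$. The conditions on a Levi map are fiberwise, so this is a Levi map. It agrees with $J$ where $\chi=1$.

We have thus extended the germ of $J$ along $C$ to a germ along $C\cup C_n$. Induction and local finiteness finish the proof. ∎

**Averaging.** Fix a global Levi map $J$. Call a coupling neighborhood $N$ *admissible* if $J$ is a fiberwise submersion on $N$ and the fields $X_a$ are complete on $N$. The simply connected group of each fiber of $\mathfrak k_S$ then acts on the corresponding fiber of $N$. We denote invariants of this fiberwise action by a superscript $K$.

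There are arbitrarily small admissible tubular neighborhoods. Indeed, the action integrates near $S$, and fiberwise Bochner averaging linearizes it. One can then take ball bundles of small variable radius for an invariant metric.

**Lemma 3.4.** *Let $N$ be admissible, and let $\mathcal W$ be the space of sections of an equivariant vector bundle over $N$. The inclusion of $\Gamma(\wedge\mathfrak k_S^*)^K\otimes_{C^\infty(S)}\mathcal W^K$, with zero differential, into the Chevalley–Eilenberg complex $\Gamma(\wedge\mathfrak k_S^*)\otimes_{C^\infty(S)}\mathcal W$ is a quasi-isomorphism.*

*Proof.* All maps are $C^\infty(S)$-linear, so a partition of unity reduces the claim to trivial $\mathfrak k_S$. There it is standard (compare [GW, Gi]). The complex consists of the invariant $\mathcal W$-valued forms on $K$. By averaging, its cohomology is $(H^*(K)\otimes\mathcal W)^K=(\wedge\mathfrak k^*)^K\otimes\mathcal W^K$. ∎

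We now obtain the normal form.

**Theorem 3.5.** *On an admissible neighborhood, a gauge transformation (2.3) brings the coupling data to a form in which*
$$h_iJ_a=J_{\nabla_ia},\qquad \sigma=c-J_F,\tag{3.1}$$
*where $c\in\mathfrak M^{2,0}$ is $K$-invariant and $d\xi^i\wedge h_ic=0$.*

*Proof.* The expression $\beta_i(a)=h_iJ_a-J_{\nabla_ia}$ is $C^\infty(S)$-linear in $a$. Since $h_i$ and $\nabla_i$ are derivations of the brackets,
$$\beta_i([a,a'])=X_a\beta_i(a')-X_{a'}\beta_i(a).$$
By Lemma 3.4 and $H^1(\mathfrak k)=0$, there is a unique function $Q_i$ of zero $K$-average with $\beta_i(a)=\{Q_i,J_a\}$. By uniqueness, $Q=Q_i\,d\xi^i$ is globally defined and compatible with shrinking $N$. The gauge transformation by $Q$ gives the first identity in (3.1).

For the new data,
$$-\{\sigma_{ij},J_a\}=[h_i,h_j]J_a=J_{[F_{ij},a]}=\{J_{F_{ij}},J_a\}.$$
So $c=\sigma+J_F$ is invariant. It is closed by (2.1) and the Bianchi identity for $F$. ∎

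## 4. Splitting of the Poisson Complex

From now on $N$ is admissible. By Lemma 2.1, we may assume (3.1).

**The basic subalgebra.** For $a\in\Gamma(\mathfrak k_S)$, let $\iota_a$ be the odd derivation of $\mathfrak M$ that vanishes on $\mathfrak M^{*,0}$ and sends $Y\in\Gamma(\mathbb V)$ to $YJ_a$. Let $\mathcal L_a$ be the Lie derivative along $X_a$, extended $\Omega^*(S)$-linearly. Both are $C^\infty(S)$-linear in $a$, and
$$[\mathcal L_a,\iota_{a'}]=\iota_{[a,a']},\qquad \iota_a\partial+\partial\iota_a=\mathcal L_a+d\xi^i\wedge\iota_{\nabla_ia}.\tag{4.1}$$
The first identity follows from $X_aJ_{a'}=J_{[a,a']}$. The second is clear on forms on $S$ and on functions. For a vertical field $Y$, (2.2) and (3.1) give
$$\iota_a\partial Y+\partial(YJ_a)=(Yh_iJ_a)\,d\xi^i-(L_YP)^\sharp dJ_a-X_{YJ_a}=(YJ_{\nabla_ia})\,d\xi^i+[X_a,Y].$$

Define
$$\mathfrak H=\bigcap_a\ker\iota_a,\qquad\mathcal B=\mathfrak H^K.$$
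The algebra $\mathfrak H$ consists of the forms on $S$ with values in multivector fields tangent to the fibers of $J$, so $\mathcal B$ is the algebra of Claim 1.1. By (4.1), $\eta\in\mathcal B$ if and only if $\eta$ and $\partial\eta$ both lie in $\mathfrak H$. Hence $\mathcal B$ is a differential subalgebra. It contains $\Omega^*(S)$.

**The curvature $R$.** Choose an invariant complement to $\ker dJ$ in $\mathbb V$. The resulting right inverse of $dJ|_{\mathbb V}$ is an element $\vartheta\in\mathfrak M^{0,1}\otimes_{C^\infty(S)}\Gamma(\mathfrak k_S)$. It satisfies
$$\iota_a\vartheta=a,\qquad\mathcal L_a\vartheta=-[a,\vartheta].\tag{4.2}$$
For the second identity, note that both sides take values in the chosen complement, and that they have the same contractions by (4.1).

In a local trivialization of $\mathfrak k_S$, write $\nabla=d+\operatorname{ad}A$, so that $F=dA+\frac12[A,A]$. The curvature of $A+\lambda\vartheta$ with respect to $\partial$ is
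$$R_\lambda=F+\lambda\big(\partial\vartheta+[A,\vartheta]\big)+\tfrac{\lambda^2}2[\vartheta,\vartheta],\qquad R:=R_1.\tag{4.3}$$
It is a globally defined element of $\mathfrak M^2\otimes_{C^\infty(S)}\Gamma(\mathfrak k_S)$.

**Lemma 4.1.** *The components of $R$ belong to $\mathfrak H$. The part of $R$ of bidegree $(2,0)$ is $L_\vartheta c$.*

*Proof.* Let $a$ be constant in the trivialization. By (4.1) and (4.2),
$$\iota_a\partial\vartheta=-[a,\vartheta]+[A,a],\qquad \iota_a[A,\vartheta]=-[A,a],\qquad \tfrac12\iota_a[\vartheta,\vartheta]=[a,\vartheta].$$
Thus $\iota_aR=0$. The $(2,0)$ part of $R$ is $F+L_\vartheta\sigma$. This equals $L_\vartheta c$, because $L_\vartheta J_F=F$. ∎

**Transgression.** Over $\hat S$, the structure group of $\mathfrak k_S$ reduces to inner automorphisms. Each $p_i$ then defines a parallel polynomial on the fibers, which we identify with its symmetric multilinear form. Put
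$$\tau_i=p_i(R)-p_i(F),\qquad \mathrm{CS}_i=m_i\int_0^1p_i(\vartheta,R_\lambda,\dots,R_\lambda)\,d\lambda.$$
The Chern–Weil computation holds in any graded commutative differential algebra, and it gives $\partial\,\mathrm{CS}_i=\tau_i$. So $\tau_i$ is closed. It lies in $\hat{\mathfrak H}$ by Lemma 4.1, and therefore $\tau_i\in\hat{\mathcal B}$.

Consider the differential algebra
$$\mathfrak N=\hat{\mathcal B}\otimes\wedge(x_1,\dots,x_r),\qquad\partial x_i=\tau_i.$$
The group $\Delta$ acts on it by deck transformations, with the $x_i$ transforming like the $p_i$. The following is the main result.

**Theorem 4.2.** *The morphism of differential graded algebras $\Phi:\mathfrak N\to\hat{\mathfrak M}$ that is the inclusion on $\hat{\mathcal B}$ and sends $x_i$ to $\mathrm{CS}_i$ is a $\Delta$-equivariant quasi-isomorphism. Consequently, $H^*_\Psi(N)\cong H^*(\mathfrak N)^\Delta$ as graded algebras.*

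*Proof.* The data $J,\nabla,\vartheta$ are pulled back from $N$, and $\mathrm{CS}_i$ is linear in $p_i$, so $\Phi$ is equivariant. We work over $\hat S$ and omit the hats.

The splitting of $\mathbb V$ defined by $\vartheta$ gives
$$\mathfrak M\cong\Gamma(\wedge\mathfrak k_S^*)\otimes_{C^\infty(S)}\mathfrak H.$$
Here the dual of a local frame $e_\alpha$ corresponds to the components $\vartheta^\alpha$ of $\vartheta$. Let $\mathcal F^j$ be the ideal generated by the elements of $\mathfrak H$ of total degree at least $j$.

For $\eta\in\mathfrak H^j$, (4.1) gives $\iota_a\partial\eta=\mathcal L_a\eta\in\mathfrak H^j$. Hence
$$\partial\eta-\vartheta^\alpha\wedge\mathcal L_{e_\alpha}\eta\in\mathfrak H^{j+1}.$$
By (4.3) and Lemma 4.1,
$$\partial\vartheta=-\tfrac12[\vartheta,\vartheta]-[A,\vartheta]+R-F\equiv-\tfrac12[\vartheta,\vartheta]\pmod{\mathcal F^1}.$$
So $\partial$ preserves the filtration, and $\mathcal F^j/\mathcal F^{j+1}$ is the Chevalley–Eilenberg complex with coefficients in $\mathfrak H^j$. By Lemma 3.4, its cohomology is $(\wedge\mathfrak k^*)^K\otimes\mathcal B^j$.

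Filter $\mathfrak N$ by the degree in $\mathcal B$. The differential on its associated graded is zero, and $\Phi$ preserves the filtrations. Modulo $\mathcal F^1$ we have $R_\lambda\equiv\frac12(\lambda^2-\lambda)[\vartheta,\vartheta]$. Therefore
$$\mathrm{CS}_i\equiv\kappa_i\,p_i\big(\vartheta,[\vartheta,\vartheta],\dots,[\vartheta,\vartheta]\big),\qquad \kappa_i=m_i\int_0^1\Big(\frac{\lambda^2-\lambda}2\Big)^{m_i-1}d\lambda\neq0.$$
By the Cartan–Chevalley transgression theorem [GHV, Chapter VI], the $r$ alternating forms $p_i(\vartheta,[\vartheta,\vartheta],\dots,[\vartheta,\vartheta])$ freely generate the exterior algebra $(\wedge\mathfrak k^*)^K$. Thus $\Phi$ induces a quasi-isomorphism of the associated graded complexes. Both filtrations are finite, so $\Phi$ is a quasi-isomorphism.

Finally, $\mathfrak M$ on $N$ is the $\Delta$-invariant part of $\hat{\mathfrak M}$. Taking invariants of a finite group commutes with cohomology. ∎

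Together with Section 3, this proves Claim 1.1. We record some direct sum decompositions that follow from it. Let $V_2$ be the space of invariant quadratic forms on $\mathfrak k$, and write $\tau_p=p(R)-p(F)$.

**Corollary 4.3.** *Let $S$ be any embedded leaf and $N$ an admissible neighborhood.*

*(a) $H^k_\Psi(N)\cong H^k(\mathcal B)$ for $k\le2$, and*
$$H^3_\Psi(N)\cong H^3(\mathcal B)\oplus\ker\big\{(H^0(\hat{\mathcal B})\otimes V_2)^\Delta\to H^4(\mathcal B),\ f\otimes p\mapsto[f\tau_p]\big\}.$$

*(b) Formula (1.1) reduces to*
$$H^1_\Psi(N)\cong H^1_{\bar\partial}\oplus\frac{\ker\rho\cap\mathcal B}{\{X_f\mid f\in C^\infty(N)^K\}}.$$

*(c) If $\mathfrak k=\mathfrak{so}(3)$, then for every $k$,*
$$H^k_\Psi(N)\cong\frac{H^k(\mathcal B)}{[\tau_1]\,H^{k-4}(\mathcal B)}\oplus\ker\big\{[\tau_1]:H^{k-3}(\mathcal B)\to H^{k+1}(\mathcal B)\big\}.$$

*(d) The map $H^*(\hat{\mathcal B})\to H^*_\Psi(\hat N)$ is injective if and only if every $[\tau_i]\in H^*(\hat{\mathcal B})$ vanishes. In that case, $H^*_\Psi(N)\cong(H^*(\hat{\mathcal B})\otimes H^*(\mathfrak k))^\Delta$ as algebras.*

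*Proof.* Parts (a) and (c) come from the long exact sequence of $\hat{\mathcal B}\subset\mathfrak N$. The quotient begins in degree three, where its cohomology is $H^0(\hat{\mathcal B})\otimes V_2$. In case (c), $\Delta$ is trivial and the quotient is $\mathcal B\,x_1$.

For (b), recall from [VV, Section 4] that $\ker\rho$ consists of the vertical parts of 1-cocycles. The automorphism of Lemma 2.1 does not change these parts. By (a), every 1-cocycle is cohomologous to one in $\mathcal B$, so $\ker\rho\cap\mathcal B$ maps onto $\ker\rho/\operatorname{Ham}(N,P)$. An invariant field $X_f$ is also the Hamiltonian field of the average of $f$, which identifies the kernel of this map.

For (d), each $\tau_i$ is exact in $\mathfrak N$, so injectivity forces $[\tau_i]=0$. Conversely, let $\tau_i=\partial\beta_i$ with $\beta_i\in\hat{\mathcal B}$, chosen equivariantly by averaging over $\Delta$. The closed generators $x_i-\beta_i$ exhibit $\mathfrak N$ as a tensor product of complexes. ∎

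Part (c) applies, for instance, to the isotropy algebras $\mathfrak u(2)$, $\mathfrak e(3)$, $\mathfrak{sl}(2,\mathbb C)$ and $\mathfrak{sl}(3,\mathbb R)$, whether or not the transverse structure is linearizable.

## 5. Isotropy Algebras of Compact Semisimple Type

Suppose now that $\mathfrak k=\mathfrak g$. Then $J$ identifies a neighborhood of $S$ with a neighborhood of the zero section of $\mathfrak g_S^*$, and $P$ with the linear Poisson structure. Since $\ker dJ\cap\mathbb V=0$, we have $\mathfrak H=\mathfrak M^{*,0}$. So $\mathcal B$ consists of the forms on $S$ with values in Casimir functions of $P$.

Let $S$ be compact. Take for $N$ the bundle of balls of a small constant radius for the Killing metric, with fiber $\mathbb D$, and put $\mathcal I=C^\infty(\mathbb D)^K$. We write $\Omega^*(\hat S;\mathcal I)$ for the smooth $K$-invariant families of forms on $\hat S$ parametrized by $\mu\in\mathbb D$. Hodge theory with parameters shows that its cohomology is $H^*(\hat S)\otimes\mathcal I$.

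**Theorem 5.1.** *Under these assumptions, there is an isomorphism of graded algebras*
$$H^*_\Psi(N)\cong H^*\big(\Omega^*(\hat S;\mathcal I)\otimes\wedge(x_1,\dots,x_r)\big)^\Delta,\qquad dx_i=p_i(d_\mu c)-p_i(F).\tag{5.1}$$
*The class of $dx_i$ is*
$$[\tau_i]=p_i(d_\mu[c])-[p_i(F)]\in H^{2m_i}(\hat S)\otimes\mathcal I,\tag{5.2}$$
*where $p_i$ is evaluated using the cup product. All the classes (5.2) vanish if and only if $[p_i(F)]=0$ and $p_i(d_\mu[c])\equiv0$ for all $i$.*

*If $S$ admits a Kähler metric, not necessarily related to its symplectic form, then*
$$H^*_\Psi(N)\cong H^*\big(H^*(\hat S)\otimes\mathcal I\otimes\wedge(x_1,\dots,x_r)\big)^\Delta,\qquad dx_i=[\tau_i].\tag{5.3}$$

*Proof.* Over $\hat S$ the transition functions are inner, so they act trivially on $\mathcal I$. By (3.1), in a local trivialization $h_i=\partial/\partial\xi^i+X_{A_i}$, and the second term annihilates invariant functions. Hence $(\hat{\mathcal B},\partial)=(\Omega^*(\hat S;\mathcal I),d)$.

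In linear fiber coordinates, $\vartheta^\alpha=\partial/\partial\mu_\alpha$. By Lemma 4.1, $R$ has pure bidegree $(2,0)$ and equals $d_\mu c$. Theorem 4.2 now gives (5.1).

For each $\mu$, the components of $d_\mu c$ are closed forms, and their classes are the derivatives of $[c]$. This proves (5.2). At $\mu=0$, the derivative $d_\mu c$ takes values in the invariant vectors of $\mathfrak g$, so it is zero. Evaluating (5.2) at $\mu=0$ therefore gives the vanishing criterion.

In the Kähler case, lift the metric to $\hat S$. Replacing the $\tau_i$ by their harmonic parts does not change the differential algebra in (5.1), as one sees by an equivariant shift of the $x_i$. By the $dd^c$-lemma [DGMS], the maps
$$\Omega^*(\hat S;\mathcal I)\longleftarrow(\ker d^c,d)\otimes\mathcal I\longrightarrow H^*(\hat S)\otimes\mathcal I$$
are equivariant quasi-isomorphisms of algebras. The harmonic $\tau_i$ lie in the middle term. Filtering by the number of factors $x_i$ shows that both maps remain quasi-isomorphisms after the $x_i$ are adjoined. This proves (5.3). ∎

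This establishes Claim 1.2. Combined with Corollary 4.3, it gives the following.

**Corollary 5.2.** *For $k\le2$ we have $H^k_\Psi(N)\cong(H^k(\hat S)\otimes\mathcal I)^\Delta$. If the classes (5.2) vanish, in particular if $\dim S\le2$, then*
$$H^*_\Psi(N)\cong\big(H^*(\hat S)\otimes\mathcal I\otimes H^*(\mathfrak g)\big)^\Delta.$$

The classes (5.2) can be nonzero even for a simply connected leaf with trivial normal bundle.

**Example 5.3.** Let $S=\mathbb{CP}^2$, with symplectic form $\omega$ and Poisson tensor $\Psi_S$. Let $\Lambda$ be the Lie–Poisson structure on $\mathfrak{so}(3)^*$, and put $z=|\mu|^2$. For a positive smooth function $f$ with $f(0)=1$, consider
$$\Psi_f=f(z)^{-1}\Psi_S+\Lambda\qquad\text{on } N=S\times\mathbb D.$$
Here $F=0$, $c=f(z)\,\omega$, and $\mathcal I$ is the algebra of smooth functions of $z$ on an interval $[0,\varepsilon)$. With $p_1=|\cdot|^2$ we get
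$$\tau_1=4z\,f'(z)^2\,\omega^2.$$
By Corollary 4.3(c), the cohomology is $\mathcal I$ in degrees $0,2,5,7$ and zero in degrees $1,6$, while
$$H^3_{\Psi_f}(N)\cong\{u\in\mathcal I\mid zf'^2u=0\},\qquad H^4_{\Psi_f}(N)\cong\mathcal I/(zf'^2).$$
For $f=1$, both spaces are infinite dimensional. For $f=1+z^n$ with $n\ge1$,
$$H^3_{\Psi_f}(N)=0,\qquad\dim H^4_{\Psi_f}(N)=2n-1.$$
All the tensors $\Psi_f$ have the same first jet along $S$ and the same $\gamma$ and $P$. Hence their spectral sequences have the same second page. They also all satisfy the hypotheses of the vanishing theorem of [VV].

## 6. Vanishing of the First Poisson Cohomology

We keep $\mathfrak g$ compact semisimple, but allow $S$ to be noncompact. Write $H^k_\Psi(M,S)$ for the direct limit of $H^k_\Psi(N)$ over the neighborhoods of $S$. Let $\mathcal I_0$ be the algebra of germs at $0$ of invariant functions on $\mathfrak g^*$.

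**Theorem 6.1.** *For $k\le2$ we have $H^k_\Psi(M,S)\cong H^k(\hat S;\mathcal I_0)^\Delta$. Moreover,*
$$H^1_\Psi(M,S)=0\iff H^1(\hat S;\mathbb R)=0.$$
*If $S$ is compact, the same criterion holds for each neighborhood $N$ of Theorem 5.1.*

*Proof.* The isomorphisms of Corollary 4.3(a) for $k\le2$ are induced by the inclusion of $\mathcal B$, so they commute with shrinking $N$. The germs along $\hat S$ of elements of $\hat{\mathcal B}$ are the global sections of a complex of fine sheaves on $\hat S$. By the Poincaré lemma with parameters, this complex resolves the constant sheaf $\mathcal I_0$. This proves the first assertion, and gives
$$H^1_\Psi(M,S)\cong\operatorname{Hom}_\Delta\big(H_1(\hat S;\mathbb R),\mathcal I_0\big).$$
For compact $S$ and fixed $N$, Corollary 5.2 gives the same formula with $\mathcal I$ in place of $\mathcal I_0$.

Every real $\Delta$-module is a direct sum of irreducible ones. So it remains to show that each irreducible module occurs among the invariant polynomials on $\mathfrak g^*$.

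The orbit space $\mathfrak g^*/K$ is a closed Weyl chamber. The group $\operatorname{Out}(\mathfrak g)$ acts on it faithfully and linearly by diagram automorphisms, so some point has a free $\Delta$-orbit. Invariant polynomials separate $K$-orbits. Restriction to this $\Delta$-orbit therefore maps them onto the regular representation of $\Delta$, which contains every irreducible module. ∎

This proves Claim 1.3. For compact simply connected leaves, the vanishing can also be approached through the spectral sequences of [PVV, MS]. The theorem shows exactly which topological hypothesis is needed, and the following example shows that the covering cannot be omitted from it.

**Example 6.2.** Let $S=(C\times C)/\Delta$ be Beauville's surface, where $C$ is the Fermat quintic curve and $\Delta=(\mathbb Z/5)^2$ acts freely on $C\times C$. It is a Kähler surface with $H^1(S;\mathbb R)=0$. Let $\Delta$ permute the summands of $\mathfrak g=\mathfrak{so}(3)^{25}$ by the regular action, and give $M=(C\times C\times\mathfrak g^*)/\Delta$ the quotient of the product Poisson structure. Then $S$ is a leaf and $\hat S=C\times C$. Since $H^1(C\times C;\mathbb R)\ne0$, we get $H^1_\Psi(M,S)\neq0$.
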